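\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathbf{c}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\Ql}{Q_\lambda(P)}
\DeclareMathOperator{\inc}{inc}
\DeclareMathOperator{\af}{af}

\begin{document}

\title{A Short Proof that Whitney Labelings Give Whitney Duals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gonz\'alez D'Le\'on and Hallam proved that a Whitney labeling $\lambda$ of a graded poset $P$ yields a Whitney dual $\Ql$. We give a short, self-contained proof that covers edge and chain-edge labelings at once. It rests on two elementary facts about words. The first is that an ascent-free word is determined by its restrictions to antichains, and it replaces the confluence and cancellation arguments of the original proof. The second is a sign cancellation that computes the M\"obius functions of both posets.

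With one further step we recover the theorem for generalized Whitney labelings and remove one of its hypotheses. For a CR-labeling with the rank two switching property, $\Ql$ is a Whitney dual of $P$ if and only if the braid relation holds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this article $P$ is a finite graded poset with least element $\hat0$ and rank function $\rho$. Our terminology follows \cite[Chapter 3]{Stanley}. The M\"obius values $\mu(\hat0,x)$ are determined by
\begin{equation}\label{eq:mobius}
\mu(\hat0,\hat0)=1,\qquad \sum_{y\le x}\mu(\hat0,y)=0\quad\text{for }x\ne\hat0,
\end{equation}
and the \emph{Whitney numbers of the first and second kind} are
\[
w_k(P)=\sum_{\rho(x)=k}\mu(\hat0,x),\qquad W_k(P)=\#\{x\in P\mid\rho(x)=k\}.
\]

\begin{definition}[\cite{GH17,GH}]
A graded poset $Q$ with a least element is a \emph{Whitney dual} of $P$ if $|w_k(P)|=W_k(Q)$ and $|w_k(Q)|=W_k(P)$ for every $k\ge0$.
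\end{definition}

Gonz\'alez D'Le\'on and Hallam found Whitney duals for geometric lattices in \cite{GH17}. In \cite{GH} they introduced Whitney labelings and attached to each one a quotient $\Ql$ of the poset of saturated chains from $\hat0$. Both notions are recalled in Section~\ref{sec:labelings}. Our purpose is to give a simpler proof of their main theorem.

\begin{theorem}[{\cite[Theorem 1.6]{GH}}]\label{thm:main}
If $\lambda$ is a Whitney labeling of $P$, of edge or of chain-edge type, then $\Ql$ is a Whitney dual of $P$.
\end{theorem}

The theorem has since been applied to operadic partition posets \cite{GHQ} and to lattice path matroids \cite{BDKL}. The only earlier proof that we know is the one in \cite[Section 3]{GH}. (Statement numbers and comparisons refer to the arXiv version of March 2018.) It first derives a braid relation for the exchanges that sort the labels of a chain, and obtains confluence in every interval from Newman's lemma. It then proves a cancellative property by induction. These facts, together with lemmas on lifting chains, show that $\Ql$ inherits a so-called ER$^*$-labeling. A bijection between the chains of the two posets and two variants of Stanley's M\"obius formula finish the case of edge labelings. The argument is then adapted to chain-edge labelings.

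We keep the poset $\Ql$, and also the plan of matching Whitney numbers with numbers of increasing and ascent-free chains. What changes is that we use an invariant of the exchanges instead of studying how they interact. An exchange transposes two adjacent comparable labels, so it preserves the subword formed by the labels in any antichain. These subwords determine an ascent-free word, and a common prefix can simply be erased from them. As a result, our proof of Theorem~\ref{thm:main} uses no braid relation, no confluence and no induction. We check \eqref{eq:mobius} directly in both posets, so we also need no labeling of $\Ql$ and no outside theorem.

In \cite[Theorems 3.27 and 3.37]{GH} the conclusion is also proved for \emph{generalized} Whitney labelings. These are the CR-labelings that have the rank two switching property, the braid relation and the cancellative property. Our method covers them and shows that the last hypothesis can be dropped.

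\begin{theorem}\label{thm:braid}
Let $\lambda$ be a CR-labeling of $P$ with the rank two switching property. Then $\Ql$ is a Whitney dual of $P$ if and only if $\lambda$ satisfies the braid relation.
\end{theorem}

Here the braid relation is a hypothesis, and to exploit it we do use Newman's argument, as in \cite{GH}. It is needed only for chains from $\hat0$, and we write it out.

The facts about words that we use are classical in substance. Restrictions to antichains are the projections familiar from the partially commutative monoids of Cartier and Foata \cite{CF}; see Cori and Perrin \cite{CP}. That ascent-free words are normal forms when comparable letters commute belongs to the same theory; see Anisimov and Knuth \cite{AK} and especially Diekert \cite{Diekert}, who relates it to M\"obius functions. It is also noted, by way of Newman's lemma, in \cite[Section 4.2]{GH}, after the main theorem has been proved. The sign cancellation is the one underlying the theorem of Carlitz, Scoville and Vaughan \cite{CSV}. Our contribution is the observation that these facts suffice for Theorem~\ref{thm:main}, together with the sharper Theorem~\ref{thm:braid}.

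Section~\ref{sec:labelings} contains the definitions and Section~\ref{sec:words} the two lemmas on words. We prove Theorem~\ref{thm:main} in Section~\ref{sec:dual} and Theorem~\ref{thm:braid} in Section~\ref{sec:generalized}. Section~\ref{sec:open} records two questions.

\section{Whitney labelings and quotient posets}\label{sec:labelings}

The notions in this section are those of \cite[Section 3]{GH}, in a notation that treats both types of labeling together.

\subsection{Chain-edge labelings}
Let $\Lambda$ be a poset. A word $a_1\cdots a_n$ with letters in $\Lambda$ has an \emph{ascent} at $i$ if $a_i<a_{i+1}$. It is \emph{increasing} if each of $1,\dots,n-1$ is an ascent, and \emph{ascent-free} if none is. Words of length $0$ or $1$ have both properties.

Let $C(P)$ be the set of saturated chains of $P$ that start at $\hat0$. For $\cc\in C(P)$, write $e(\cc)$ for its top element and $|\cc|=\rho(e(\cc))$ for its length. A \emph{continuation} of $\cc$ is a saturated chain $\dd$ that starts at $e(\cc)$, possibly of length $0$. The concatenation is written $\cc\dd\in C(P)$.

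A \emph{chain-edge labeling} gives each $\cc\in C(P)$ a word $\lambda(\cc)$ of length $|\cc|$, in such a way that $\lambda(\cc)$ is always a prefix of $\lambda(\cc\dd)$. The word $\lambda_\cc(\dd)$ of a continuation is defined by
\[
\lambda(\cc\dd)=\lambda(\cc)\,\lambda_\cc(\dd).
\]
Edge labelings are the case in which $\lambda_\cc(\dd)$ does not depend on $\cc$. We apply the terms ascent, increasing and ascent-free to chains and continuations through their words.

\begin{definition}\label{def:whitney}
Consider the following conditions on a chain-edge labeling $\lambda$.
\begin{enumerate}
\item[(W1)] For each $\cc\in C(P)$ and each $x\ge e(\cc)$, exactly one increasing continuation of $\cc$ ends at $x$.
\item[(W2)] If a maximal chain $\mm$ has an ascent at $i$, then exactly one maximal chain differs from $\mm$ only at rank $i$ and has the word $\lambda(\mm)$ with letters $i$ and $i+1$ transposed. Its element of rank $i$ depends only on the elements of $\mm$ of rank at most $i+1$.
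\item[(W3)] Two ascent-free continuations of the same chain are equal if they have the same top element and the same word.
\end{enumerate}
A \emph{CR-labeling} is one that satisfies (W1). Condition (W2) is the \emph{rank two switching property}; its last sentence is automatic for edge labelings. A \emph{Whitney labeling} satisfies all three conditions.
\end{definition}

\subsection{The quotient poset}
Assume (W2), and let $\cc\in C(P)$ have an ascent at $i$. Extend $\cc$ to a maximal chain, apply (W2), and cut the result back to length $|\cc|$. Since $i+1\le|\cc|$, the chain $U_i(\cc)$ so obtained does not depend on the extension. We call the step from $\cc$ to $U_i(\cc)$ an \emph{exchange}. It changes only the element of rank $i$, it transposes letters $i$ and $i+1$ of the word, and
\begin{equation}\label{eq:extend}
U_i(\cc\dd)=U_i(\cc)\,\dd\quad\text{for every continuation $\dd$ of $\cc$.}
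\end{equation}
An exchange makes the word strictly larger in the lexicographic partial order.

Let $\sim$ be the equivalence relation on $C(P)$ generated by the exchanges, and let $[\cc]$ be the class of $\cc$. Equivalent chains have the same top element. By \eqref{eq:extend}, $\cc\sim\cc'$ implies $\cc\dd\sim\cc'\dd$, so the next definition does not depend on the representative $\cc$.

\begin{definition}\label{def:Q}
The poset $\Ql$ is the set of classes of $\sim$, with $[\cc]\le X$ if $\cc\dd\in X$ for some continuation $\dd$ of $\cc$.
\end{definition}

This relation is reflexive, it is transitive because continuations can be concatenated, and it is antisymmetric by comparing lengths. Hence it is the quotient order of \cite[Definitions 3.14 and 3.16]{GH}. A continuation can be traversed one step at a time, so covers raise the length by one. The maximal elements are the classes of the maximal chains of $P$. Thus $\Ql$ is graded, with least element $[\hat0]$ and rank function $\rho([\cc])=|\cc|$.

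\begin{example}
The partition lattice $\Pi_3$ has a Whitney labeling whose three maximal chains have the words $12$, $21$ and $31$. The only exchange takes the first chain to the second. So $Q_\lambda(\Pi_3)$ has three atoms and two maximal elements, one above two of the atoms and one above the third. Its Whitney numbers are $w=(1,-3,1)$ and $W=(1,3,2)$, while those of $\Pi_3$ are $w=(1,-3,2)$ and $W=(1,3,1)$.
\end{example}

\section{Two lemmas on words}\label{sec:words}

For $A\subseteq\Lambda$, the \emph{restriction} $u|_A$ of a word $u$ is obtained by erasing the letters outside $A$. Since $(tu)|_A=t|_A\,u|_A$, we have
\begin{equation}\label{eq:prefix}
(tu)|_A=(tv)|_A\quad\Longrightarrow\quad u|_A=v|_A.
\end{equation}

\begin{lemma}\label{lem:antichain}
If $u$ and $v$ are ascent-free words and $u|_A=v|_A$ for every antichain $A$ of $\Lambda$, then $u=v$.
\end{lemma}

\begin{proof}
The one-element antichains show that $u$ and $v$ have the same multiset of letters. Suppose $u\ne v$. By \eqref{eq:prefix} we may erase their longest common prefix, so that $u$ begins with $a$ and $v$ begins with $b\ne a$. Then $\{a,b\}$ is not an antichain, and by symmetry we may take $a<b$.

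Since $b$ occurs in $u$, there is a first letter $z$ of $u$ with $z\not<b$. It has a predecessor, which is less than $b$. As $u$ is ascent-free, we cannot have $b\le z$. So $z$ and $b$ are incomparable. But $u|_{\{b,z\}}$ begins with $z$ and $v|_{\{b,z\}}$ begins with $b$, a contradiction.
\end{proof}

For totally ordered $\Lambda$, the lemma only says that a multiset has one weakly decreasing arrangement.

\begin{lemma}\label{lem:cut}
Let $t$ be a nonempty word. The sum of $(-1)^{|u|}$ over all factorizations $t=uv$ with $u$ increasing and $v$ ascent-free is zero. The same holds for the factorizations with $u$ ascent-free and $v$ increasing.
\end{lemma}

\begin{proof}
Let $t$ have length $n$ and ascent set $S\subseteq\{1,\dots,n-1\}$. Cutting after $i$ letters, where $0\le i\le n$, gives a factorization of the first type exactly when
\[
\{1,\dots,i-1\}\subseteq S\subseteq\{1,\dots,i\}.
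\]
If $S=\{1,\dots,j-1\}$ with $1\le j\le n$, the solutions are $i=j-1$ and $i=j$, and their signs cancel. Otherwise there are no solutions. For the second type, replace $S$ by its complement in $\{1,\dots,n-1\}$.
\end{proof}

\section{The Whitney dual \texorpdfstring{$\Ql$}{Q(P)}}\label{sec:dual}

Throughout this section $\lambda$ satisfies (W1) and (W2). The duality comes from the following counterpart of (W1).
\begin{enumerate}
\item[(W1$^*$)] For each $\cc\in C(P)$ and each $X\ge[\cc]$, exactly one ascent-free continuation $\dd$ of $\cc$ has $\cc\dd\in X$.
\end{enumerate}
This condition plays the role of the ER$^*$-labeling in \cite[Proposition 3.21]{GH}.

\subsection{Ascent-free continuations}

\begin{proposition}\label{prop:tail}
If $[\cc]\le X$, then $\cc$ has an ascent-free continuation $\dd$ with $\cc\dd\in X$, and all such continuations have the same word. In particular, a Whitney labeling satisfies \textup{(W1$^*$)}.
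\end{proposition}

\begin{proof}
Among the continuations with $\cc\dd\in X$, choose one whose word is lexicographically maximal. It is ascent-free, since an exchange at an ascent of $\dd$ would keep $\cc$, stay in $X$ and enlarge the word.

An exchange transposes adjacent letters $a<b$, and an antichain $A$ contains at most one of them. So $\lambda(\mm)|_A$ is the same for all $\mm\in X$. If $\cc\dd$ and $\cc\dd'$ lie in $X$, then \eqref{eq:prefix} gives $\lambda_\cc(\dd)|_A=\lambda_\cc(\dd')|_A$ for every antichain $A$. If $\dd$ and $\dd'$ are ascent-free, their words are therefore equal by Lemma~\ref{lem:antichain}. They also have the same top element, so under (W3) they coincide.
\end{proof}

\subsection{The two M\"obius functions}
For $x\in P$, let $\af(x)$ be the number of ascent-free chains in $C(P)$ that end at $x$. For $X\in\Ql$, let $\inc(X)$ be the number of increasing chains in $X$. Part (a) below is due to Stanley and to Bj\"orner and Wachs (see \cite[Section 3.14]{Stanley} and \cite{BW}). We prove it too, since one computation gives both parts.

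\begin{proposition}\label{prop:mobius}\leavevmode
\begin{enumerate}
\item[(a)] In $P$ we have $\mu(\hat0,x)=(-1)^{\rho(x)}\af(x)$.
\item[(b)] If \textup{(W1$^*$)} holds, then in $\Ql$ we have $\mu([\hat0],X)=(-1)^{\rho(X)}\inc(X)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Both right-hand sides equal $1$ at the least element, so it remains to check the sums in \eqref{eq:mobius}. Factoring the word of a chain $\mm\in C(P)$ is the same as writing $\mm=\cc\dd$.

For $x\ne\hat0$, add the second identity of Lemma~\ref{lem:cut} over all $\mm$ with $e(\mm)=x$. By (W1),
\[
0=\sum_{\cc\text{ ascent-free}}(-1)^{|\cc|}\,\#\{\dd\text{ increasing}\mid e(\cc\dd)=x\}
=\sum_{y\le x}(-1)^{\rho(y)}\af(y).
\]
For $X\ne[\hat0]$, add the first identity over all $\mm\in X$. By (W1$^*$),
\[
0=\sum_{\cc\text{ increasing}}(-1)^{|\cc|}\,\#\{\dd\text{ ascent-free}\mid \cc\dd\in X\}
=\sum_{Y\le X}(-1)^{\rho(Y)}\inc(Y).\qedhere
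\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:tail} gives (W1$^*$). Let $I_k$ and $F_k$ count the increasing and the ascent-free chains of length $k$ in $C(P)$. Applying (W1) and (W1$^*$) to the chain of length $0$ gives
\[
W_k(P)=I_k,\qquad W_k(\Ql)=F_k.
\]
Summing Proposition~\ref{prop:mobius} over the elements of rank $k$ gives
\[
w_k(P)=(-1)^kF_k,\qquad w_k(\Ql)=(-1)^kI_k.\qedhere
\]
\end{proof}

\subsection{A description of \texorpdfstring{$\Ql$}{Q(P)} without exchanges}
The invariant also identifies the elements of the dual; compare \cite[Theorem 4.5]{GH}, where they are described by sorted words.

\begin{corollary}
For a Whitney labeling, $\cc\sim\cc'$ if and only if $e(\cc)=e(\cc')$ and $\lambda(\cc)|_A=\lambda(\cc')|_A$ for every antichain $A$.
\end{corollary}

\begin{proof}
Exchanges preserve these data. For the converse we may therefore take $\cc$ and $\cc'$ ascent-free, and then $\cc=\cc'$ by Lemma~\ref{lem:antichain} and (W3).
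\end{proof}

\section{Generalized Whitney labelings}\label{sec:generalized}

We still assume (W1) and (W2). If $\cc$ has ascents at $i$ and $i+1$, with letters $a<b<c$, then these letters can be reversed by exchanges in two ways:
\[
abc\to bac\to bca\to cba,\qquad abc\to acb\to cab\to cba.
\]

\begin{definition}[\cite{GH}]
The labeling satisfies the \emph{braid relation} if $U_iU_{i+1}U_i(\cc)=U_{i+1}U_iU_{i+1}(\cc)$ whenever $\cc\in C(P)$ has ascents at $i$ and $i+1$.
\end{definition}

Condition (W3) entered the proof of Theorem~\ref{thm:main} only in the last sentence of the proof of Proposition~\ref{prop:tail}. Condition (c) below can take its place. The following statement contains Theorem~\ref{thm:braid}.

\begin{theorem}\label{thm:equiv}
For a labeling that satisfies \textup{(W1)} and \textup{(W2)}, the following are equivalent.
\begin{enumerate}
\item[(a)] The braid relation holds.
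\item[(b)] Each class of $\sim$ contains exactly one ascent-free chain.
\item[(c)] Equivalent chains with the same word are equal.
\item[(d)] $\Ql$ is a Whitney dual of $P$.
\end{enumerate}
\end{theorem}

\begin{proof}
Exchanges enlarge words and $C(P)$ is finite, so we may use downward induction on the lexicographic order.

(a)$\Rightarrow$(b). This is Newman's argument \cite{Newman} in the inductive form of Huet \cite{Huet}. First, if $\cc$ has ascents at $i<j$, then exchanges lead from $U_i(\cc)$ and $U_j(\cc)$ to a common chain. For $j=i+1$ this is (a). For $j>i+1$ we may take $\cc$ maximal, by \eqref{eq:extend}. The chains $\cc$ and $U_j(\cc)$ agree up to rank $i+1$, so by the last sentence of (W2), $U_iU_j(\cc)$ differs from $U_i(\cc)$ only at rank $j$. Its word is that of $U_i(\cc)$ with letters $j$ and $j+1$ transposed. The uniqueness in (W2) now gives $U_iU_j(\cc)=U_jU_i(\cc)$.

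Next, exchanges lead from each $\cc$ to exactly one ascent-free chain $N(\cc)$. This is clear if $\cc$ is ascent-free. Otherwise, by induction, the candidates are the chains $N(U_i(\cc))$ for the ascents $i$ of $\cc$, and these agree by the previous paragraph. Thus $N$ is constant on each class and fixes the ascent-free chains, which proves (b).

(b)$\Rightarrow$(c). Let $\cc\sim\cc'$ have the same word. If it is ascent-free, apply (b). If it has an ascent at $i$, then $U_i(\cc)=U_i(\cc')$ by induction, so $\cc$ and $\cc'$ agree outside rank $i$. Their parts from rank $i-1$ to rank $i+1$ are then increasing continuations of the same chain with the same top element. They are equal by (W1).

(c)$\Rightarrow$(d). Proposition~\ref{prop:tail} and (c) give (W1$^*$), and the proof of Theorem~\ref{thm:main} applies unchanged.

(d)$\Rightarrow$(b). Each class contains an ascent-free chain by Proposition~\ref{prop:tail}. By (d) and Proposition~\ref{prop:mobius}(a), there are as many classes as ascent-free chains.

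(c)$\Rightarrow$(a). The two sides of the braid relation are equivalent and have the same word.
\end{proof}

The first three implications already prove the theorem of \cite{GH} for generalized Whitney labelings.

\begin{remark}\label{rem:cancel}
The cancellative property of \cite[Definitions 3.20 and 3.35]{GH} follows from (W1), (W2) and the braid relation. Suppose $\cc\dd\sim\cc\dd'$, and apply exchanges at ranks above $|\cc|$ until both continuations are ascent-free. By (W1$^*$) the results coincide. So $\dd$ and $\dd'$ are connected by exchanges that leave $\cc$ untouched, as that property requires.
\end{remark}

\begin{example}\label{ex:nobraid}
The braid relation does not follow from (W1) and (W2). Let $P$ have rank $3$, a greatest element, atoms $p_1,\dots,p_4$ and coatoms $q_1,\dots,q_4$. Put $p_r<q_s$ when the table has an entry in position $(p_r,q_s)$, and let that entry be the word of the maximal chain through $p_r$ and $q_s$.
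\[
\begin{array}{c|cccc}
 & q_1&q_2&q_3&q_4\\\hline
p_1&123&132& &130\\
p_2&213& &231& \\
p_3&312& &321&310\\
p_4& &312& &321
\end{array}
\]
First letters are constant along rows, so this is a chain-edge labeling. Each column has exactly one word with an ascent at $1$, and each row has exactly one with an ascent at $2$. In each case the transposed word occurs exactly once in the same column or row. Only $123$ is increasing. Hence (W1) and (W2) hold. However, $U_1U_2U_1$ takes the increasing chain to $(p_3,q_3)$, while $U_2U_1U_2$ takes it to $(p_4,q_4)$.
\end{example}

\section{Open questions and further work}\label{sec:open}

Theorem~\ref{thm:braid} decides when $\Ql$ is a Whitney dual, but it does not exclude other constructions for labelings such as the one in Example~\ref{ex:nobraid}.

\begin{question}
Does every poset with a labeling satisfying \textup{(W1)} and \textup{(W2)} have some Whitney dual?
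\end{question}

By Remark~\ref{rem:cancel}, the problem posed in \cite[Question 7.2]{GH} takes the following form.

\begin{question}
If $P$ has a labeling satisfying \textup{(W1)}, \textup{(W2)} and the braid relation, must it also have a Whitney labeling?
\end{question}

\end{document}
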